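\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ex}{ex}

\title[The density Hales--Jewett theorem in random sets]{A sharp threshold for the \\ density Hales--Jewett theorem in random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
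How sparse can a random subset of $[k]^n$ be if each of its subsets of relative density $\delta$ is to contain a combinatorial line? Kohayakawa and Kreuter answered this for $k=2$. We show for all $k$ and $\delta$ that the threshold is $n^{-(c+o(1))\sqrt n}$ for a constant $c=c(k,\delta)>0$, and we prove the same for combinatorial subspaces of any fixed dimension.
\end{abstract}

\maketitle

Write $[k]:=\{1,\dots,k\}$, and call the elements of $[k]^n$ words. A $d$-dimensional \emph{template} $\varphi$ is a word of length $n$ over the alphabet $[k]\cup\{*_1,\dots,*_d\}$ in which every wildcard $*_j$ occurs. For $v\in[k]^d$, let $\varphi(v)$ be the word obtained by replacing each $*_j$ by $v_j$. The set $\varphi([k]^d)$ is a $d$-dimensional \emph{combinatorial subspace}, or a \emph{line} if $d=1$. Its \emph{wildcard sizes} $w_1,\dots,w_d$ are the numbers of occurrences of $*_1,\dots,*_d$. We say that $R\subseteq[k]^n$ is \emph{$(d,\delta)$-Hales--Jewett} if every subset of $R$ with at least $\delta\abs R$ elements contains a $d$-dimensional subspace. Furstenberg and Katznelson \cite{FK91} proved that $[k]^n$ itself has this property once $n$ is large.

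Let $[k]^n_p$ be the random set containing each word independently with probability $p$. Thresholds for Szemer\'edi's theorem and many other density theorems in random sets were found by Conlon and Gowers \cite{CG} and by Schacht \cite{Sch}, following the work of Kohayakawa, \L uczak, and R\"odl \cite{KLR} on Roth's theorem; see \cite{Con} for a survey. These results do not cover the density Hales--Jewett theorem. For $k=2$ and $d=1$, where line-free sets are antichains, the threshold was determined by Kohayakawa and Kreuter \cite{KK}, and much more is now known about antichains in random sets \cite{BMT,CM,Ost}. As far as we know, no other case has been settled. We prove the following.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $d\ge1$ be integers and let $0<\delta<1$. There is a constant $c=c(k,d,\delta)>0$ such that, for every $\varepsilon>0$,
\[
\lim_{n\to\infty}\PP\bigl([k]^n_p\text{ is $(d,\delta)$-Hales--Jewett}\bigr)=
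\begin{cases}
1&\text{if } p\ge n^{-(c-\varepsilon)\sqrt n},\\
0&\text{if } p\le n^{-(c+\varepsilon)\sqrt n}.
\end{cases}
\]
\end{theorem}

The constant comes from an extremal problem in the full cube. Fix $k$ and $d$. For real $s\ge0$, call a $d$-dimensional subspace \emph{$s$-wide} if its wildcard sizes satisfy
\begin{equation}\label{eq:wide}
\sum_{j\in J}w_j\ge2\bigl(k^{\abs J}-1\bigr)s\qquad\text{for all }J\subseteq[d].
\end{equation}
Let $a(n,s)$ be the largest density of a subset of $[k]^n$ with no $s$-wide subspace. Let $\ex(R)$ be the largest size of a subset of $R$ with no $d$-dimensional subspace at all. As usual, ``with high probability'' means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:limit}
The limit $\alpha(b):=\lim_{n\to\infty}a(n,b\sqrt n)$ exists for all $b\ge0$, and $\alpha$ is a continuous, strictly increasing bijection from $[0,\infty)$ to $[0,1)$. If $p=n^{-(b+o(1))\sqrt n}$, then with high probability
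\[
\ex([k]^n_p)=(\alpha(b)+o(1))\,pk^n .
\]
The constant in Theorem~\ref{thm:main} is $c=\alpha^{-1}(\delta)$.
\end{theorem}

The proof uses the hypergraph container theorem of Balogh, Morris, and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}. It also uses the dense theorem as a black box, in its multidimensional form.

\begin{theorem}[Density Hales--Jewett theorem \cite{FK91}; see also \cite{Pol}]\label{thm:DHJ}
For all $k\ge2$ and $d\ge1$, we have $a(n,0)\to0$ as $n\to\infty$.
\end{theorem}

Here is the idea. Comparing the numbers of points and lines in $[k]^n_p$ would suggest an exponentially small threshold. However, almost all lines have a linear number of wildcards, so almost none of them lie among the nearly balanced words, which make up almost all of the cube. Thus dense sets need not contain a positive proportion of the lines, as the theorems of \cite{CG,Sch} would require. The subspaces that matter have wildcard sizes of order $\sqrt n$. When $p=n^{-b\sqrt n}$, those that are not wide can be destroyed by deleting a negligible part of the random set. This gives the lower bound on $\ex([k]^n_p)$.

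For the other direction we sample a random copy of a cube $[k]^m$ of bounded dimension inside $[k]^n$, giving each of the $m$ wildcards about $\sqrt{n/m}$ positions. Wide subspaces of $[k]^m$ then become wide subspaces of $[k]^n$, with nearly the same $b$. Such large wildcards already supply almost all the variance of the letter counts. To compensate, we choose the fixed letters to be more evenly balanced than random letters would be. A random point of the copy is then almost uniform in $[k]^n$, and linearity of expectation lets us compare the extremal problems in dimensions $m$ and $n$ with almost no loss. This one comparison gives the existence of $\alpha$, its continuity and strict monotonicity, and the supersaturation statement needed for containers.

\begin{remarks}
Averaging over copies of a bounded structure goes back to Varnavides \cite{Va}. It was applied to combinatorial subspaces under permutation-invariant measures by Polymath \cite{Pol}, and to grids in the primes by Fox and Zhao \cite{FZ}. Deducing a random theorem from supersaturation and containers is the standard method of \cite{BMS,ST}; it was used for antichains in \cite{BMT,CM}. The deletion argument extends the one for $k=2$. The new point is that the averaging can be done without losing a constant factor in the wildcard sizes.

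For $k=2$ and $d=1$, Theorem~\ref{thm:limit} is the result of \cite{KK}, and $\alpha(b)=\sqrt{2/\pi}\int_{-b}^{b}e^{-2x^2}\,dx$. We have no formula for $\alpha$ in general. For lines with $k\ge3$, upper bounds on $\alpha(b)$ for small $b$ imply bounds in Roth's theorem, so a formula seems out of reach. Proposition~\ref{prop:lines} gives the asymptotics of $c(k,1,\delta)$ as $\delta\to1$ and bounds as $\delta\to0$. Note also that Theorem~\ref{thm:main} is sharp on the scale of $\log p$; it does not locate $p$ up to a constant factor.
\end{remarks}

From now on $k$ and $d$ are fixed. Asymptotic notation refers to $n\to\infty$ unless stated otherwise, and implied constants may depend on all fixed parameters. We first record the part of Theorem~\ref{thm:limit} that involves no random set.

\begin{lemma}\label{lem:alpha}
The limit $\alpha(b)$ exists for all $b\ge0$, and $\alpha$ is a continuous, strictly increasing bijection from $[0,\infty)$ to $[0,1)$.
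\end{lemma}

For a vector $w=(w_1,\dots,w_d)$ of positive integers, put $\abs w:=w_1+\dots+w_d$. Let $H_w$ be the $k^d$-uniform hypergraph on $[k]^n$ whose edges are the subspaces with wildcard sizes $w$. A subspace determines its template up to renaming the wildcards. So all edges of $H_w$ arise from the same number of templates with wildcard sizes $w$, and this number is at most $d!$. If every $w_j$ is $\Theta(\sqrt n)$, then $\binom n{w_j}=n^{w_j/2}e^{O(\sqrt n)}$, and likewise
\begin{equation}\label{eq:edges}
e(H_w)=\Theta\left(\frac{n!\;k^{n-\abs w}}{(n-\abs w)!\,w_1!\cdots w_d!}\right)=k^n\,n^{\abs w/2}\,e^{O(\sqrt n)}.
\end{equation}

The next lemma says that a set of density above $\alpha(b)$ contains many wide subspaces.

\begin{lemma}\label{lem:super}
Fix $b,\eta>0$. For all large $n$ there is a set $\cW$ of $O(1)$ vectors $w$, each satisfying \eqref{eq:wide} with $s=b\sqrt n$ and having all entries $\Theta(\sqrt n)$, with the following property. Every $A\subseteq[k]^n$ with $\abs A\ge(\alpha(b)+\eta)k^n$ contains more than $n^{-k}e(H_w)$ edges of $H_w$ for some $w\in\cW$.
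\end{lemma}

We use the container theorem in the following form, which is a consequence of \cite[Corollary~3.6]{ST}. Here $\Delta_j(H)$ is the largest number of edges of $H$ containing a given set of $j$ vertices.

\begin{theorem}[Container theorem]\label{thm:containers}
For every $q\ge2$ there is a constant $K\ge2$ such that the following holds. Let $H$ be a $q$-uniform hypergraph with $N$ vertices and average degree $D>0$. Let $0<\xi,\tau\le1/K$, and suppose that $\Delta_j(H)\le\xi\tau^{j-1}D/K$ for all $2\le j\le q$. Then there is a family $\cC$ of vertex sets such that every independent set lies in a member of $\cC$, every member of $\cC$ contains at most $\xi\,e(H)$ edges, and
\[
\log\abs\cC\le KN\tau\log(1/\xi)\log(1/\tau).
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:limit} (assuming Lemmas~\ref{lem:alpha} and~\ref{lem:super})]
Write $R:=[k]^n_p$ and fix $b,\eta>0$. We show that, for fixed $b_0$, each of the following holds with high probability:
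\begin{align}
\ex(R)&\le(\alpha(b)+2\eta)pk^n&&\text{if } 0\le b_0<b \text{ and } p\ge n^{-b_0\sqrt n},\label{eq:upper}\\
\ex(R)&\ge(\alpha(b)-\eta)pk^n&&\text{if } b_0>b \text{ and } nk^{-n}\le p\le n^{-b_0\sqrt n}.\label{eq:lower}
\end{align}

We start with \eqref{eq:upper}. Take $\cW$ from Lemma~\ref{lem:super} and let $w\in\cW$. By \eqref{eq:edges}, the average degree of $H_w$ is $D=n^{\abs w/2}e^{O(\sqrt n)}$. Given distinct words $x_1,\dots,x_j$ with $2\le j\le k^d$, we count the templates $\varphi$ with wildcard sizes $w$ whose subspace contains all of them.

There are $O(1)$ choices for the distinct points $v_1,\dots,v_j\in[k]^d$ with $\varphi(v_h)=x_h$ for all $h$. Fix one choice, and let $J\subseteq[d]$ be the set of coordinates in which these points do not all agree. Then $j\le k^{\abs J}$. The wildcards $*_i$ with $i\in J$ occupy exactly the positions in which $x_1,\dots,x_j$ do not all agree, so they can be placed in at most $d^{\abs w}=e^{O(\sqrt n)}$ ways. Each other wildcard $*_i$ can be placed in at most $\binom n{w_i}$ ways, and the fixed letters are then read off from $x_1$. By \eqref{eq:wide}, the number of templates is at most
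\[
D\,n^{-\sum_{i\in J}w_i/2}\,e^{O(\sqrt n)}\le D\,n^{-(k^{\abs J}-1)b\sqrt n}\,e^{O(\sqrt n)}.
\]
Hence
\[
\Delta_j(H_w)\le D\,n^{-(j-1)b\sqrt n}\,e^{O(\sqrt n)}.
\]

Choose $b_1$ with $b_0<b_1<b$. For large $n$, Theorem~\ref{thm:containers} applies to $H_w$ with $\xi=n^{-k}$ and $\tau=n^{-b_1\sqrt n}$. It gives a family $\cC_w$ with $\log\abs{\cC_w}\le n^{O(1)}\tau k^n=o(pk^n)$. Let $\cC$ consist of all intersections $\bigcap_{w\in\cW}C_w$ with $C_w\in\cC_w$. Then $\log\abs\cC=o(pk^n)$, and every set with no $d$-dimensional subspace lies in a member of $\cC$. By Lemma~\ref{lem:super}, each $C\in\cC$ has fewer than $(\alpha(b)+\eta)k^n$ elements. Chernoff's inequality gives
\[
\PP\bigl(\abs{R\cap C}>(\alpha(b)+2\eta)pk^n\bigr)\le e^{-\Omega(pk^n)},
\]
and \eqref{eq:upper} follows by summing over $C\in\cC$.

Now we prove \eqref{eq:lower}. For $j\in[d]$, call a $j$-dimensional subspace \emph{narrow} if its wildcard sizes sum to less than $x:=2(k^j-1)b\sqrt n$. The number of these is at most
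\[
k^n\sum_{i\le x}\binom ni d^{\,i}\le k^n\left(\frac{edn}{x}\right)^{x}=k^n\,n^{(k^j-1)b\sqrt n}\,e^{O(\sqrt n)}.
\]
Each lies in $R$ with probability $p^{k^j}\le p\,n^{-(k^j-1)b_0\sqrt n}$. By Markov's inequality, with high probability $R$ contains $o(pk^n)$ narrow subspaces of dimension at most $d$.

Let $A\subseteq[k]^n$ have density $a(n,b\sqrt n)$ and no $b\sqrt n$-wide subspace. Every $d$-dimensional subspace in $A$ violates \eqref{eq:wide} for some nonempty $J$. Replacing the wildcards outside $J$ by letters shows that it contains a narrow subspace. So we may remove all $d$-dimensional subspaces from $A\cap R$ by deleting one word from each narrow subspace in $R$. Since $\abs{A\cap R}=(\alpha(b)+o(1))pk^n$ with high probability, \eqref{eq:lower} follows.

The asymptotic formula in Theorem~\ref{thm:limit} follows from \eqref{eq:upper}, \eqref{eq:lower}, and the continuity of $\alpha$; for $b=0$ the lower bound is trivial. For Theorem~\ref{thm:main}, set $c:=\alpha^{-1}(\delta)$. We may assume that $\varepsilon<c$. Then $\alpha(c-\varepsilon/2)<\delta<\alpha(c+\varepsilon/2)$. If $p\ge nk^{-n}$, then $\abs R=(1+o(1))pk^n$ with high probability, and we apply \eqref{eq:upper} with $b=c-\varepsilon/2$ or \eqref{eq:lower} with $b=c+\varepsilon/2$, taking $\eta$ small. If $p<nk^{-n}$, then the expected number of lines in $R$ is at most $(k+1)^np^k=o(1)$, so with high probability $R$ itself contains no subspace.
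\end{proof}

Lemmas~\ref{lem:alpha} and~\ref{lem:super} both follow from the sampling lemma below, for which we need some notation. Let $\one:=(1,\dots,1)\in\RR^k$, and let $\Pi$ be the hyperplane orthogonal to $\one$. For a word $x$ of length $n$, let $N(x)\in\ZZ^k$ be its vector of letter counts, and put
\[
Y(x):=\frac{N(x)-(n/k)\one}{\sqrt n}\in\Pi .
\]
We use the same notation for words of other lengths, always normalizing by the length of the word. For $t>0$, consider the Gaussian density
\[
\gamma_t(y):=\left(\frac{k}{2\pi t}\right)^{(k-1)/2}e^{-k\abs y^2/(2t)}\qquad(y\in\Pi).
\]
We have $\gamma_t*\gamma_{t'}=\gamma_{t+t'}$, and $\gamma_t$ depends continuously on $t$ in $L^1(\Pi)$.

The points $(N-(n/k)\one)/\sqrt n$, where $N\in\ZZ^k$ has coordinate sum $n$, form a translate of the lattice $n^{-1/2}(\ZZ^k\cap\Pi)$. Fix a fundamental parallelepiped $F$ of $\ZZ^k\cap\Pi$, and assign to each such point $y$ the \emph{cell} $y+n^{-1/2}F$. The cells tile $\Pi$. For $A\subseteq[k]^n$, define $g_A\colon\Pi\to[0,1]$ on the cell of $y$ to be the proportion of the words with $Y(x)=y$ that lie in $A$, or $0$ if there are no such words. For a random word $X$, let $f_X$ be the probability density on $\Pi$ that is constant on cells and gives the cell of $y$ mass $\PP(Y(X)=y)$. If the law of $X$ is invariant under permuting the positions, then $X$ is uniform given $Y(X)$, so
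\begin{equation}\label{eq:profile}
\PP(X\in A)=\int_\Pi g_Af_X .
\end{equation}
When $X$ is uniform in $[k]^n$, the local limit theorem for the multinomial distribution says that $f_X\to\gamma_1$ uniformly on compact sets. By Scheff\'e's lemma the convergence also holds in $L^1$. Hence, uniformly in $A$,
\begin{equation}\label{eq:density}
\abs A/k^n=(g_A*\gamma_1)(0)+o(1).
\end{equation}

For an $m$-dimensional template $\varphi$, write $\varphi^{-1}(A):=\{v\in[k]^m:\varphi(v)\in A\}$.

\begin{lemma}\label{lem:sample}
Fix an integer $m\ge1$, reals $u,\sigma>0$, and a point $z\in\Pi$. For all large $n$ there is a random $m$-dimensional template $\varphi$ of length $n$ such that
\begin{enumerate}
\item[(a)] each wildcard occurs exactly $\ell:=\floor{u\sqrt{n/m}}$ times;
\item[(b)] the law of $\varphi$ is invariant under permuting the positions;
\item[(c)] $f_{\varphi(v)}\to\gamma_\sigma(\,\cdot-z-uY(v))$ in $L^1(\Pi)$ for every $v\in[k]^m$.
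\end{enumerate}
Put $\rho_m(y):=k^{-m}\sum_{v\in[k]^m}\gamma_\sigma(y-uY(v))$. Then for every $t>0$, uniformly in $A\subseteq[k]^n$,
\begin{equation}\label{eq:sample}
\frac{\EE\abs{\varphi^{-1}(A)}}{k^m}\ge(g_A*\gamma_t)(z)-\norm{\rho_m-\gamma_t}_1-o(1).
\end{equation}
Moreover, $\norm{\rho_m-\gamma_{\sigma+u^2}}_1\to0$ as $m\to\infty$ with $u$ and $\sigma$ fixed.
\end{lemma}

By (a), the template $\varphi$ maps each subspace of $[k]^m$ to a subspace of $[k]^n$, multiplying its wildcard sizes by $\ell$. In particular, if $ub'>b$ and $n$ is large, then
\begin{equation}\label{eq:push}
\varphi\text{ maps $b'\sqrt m$-wide subspaces to $b\sqrt n$-wide subspaces.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:alpha} (assuming Lemma~\ref{lem:sample})]
Let $\alpha^-(b)$ and $\alpha^+(b)$ be the lower and upper limits of $a(n,b\sqrt n)$. Both are nondecreasing in $b$, and both vanish at $0$ by Theorem~\ref{thm:DHJ}. Given $b>0$, let $A_n\subseteq[k]^n$ be a set of density $a(n,b\sqrt n)$ with no $b\sqrt n$-wide subspace. We claim that
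\begin{equation}\label{eq:compare}
\limsup_{n\to\infty}\,(g_{A_n}*\gamma_t)(z)\le\alpha^-(b')\qquad\text{whenever } z\in\Pi,\ t>0,\text{ and } b'\sqrt t>b .
\end{equation}
To see this, choose $u$ with $b/b'<u<\sqrt t$ and apply Lemma~\ref{lem:sample} with $\sigma=t-u^2$. By \eqref{eq:push}, for large $n$ the set $\varphi^{-1}(A_n)$ never contains a $b'\sqrt m$-wide subspace, so its density is at most $a(m,b'\sqrt m)$. By \eqref{eq:sample}, the left side of \eqref{eq:compare} is at most $a(m,b'\sqrt m)+\norm{\rho_m-\gamma_t}_1$. Taking the lower limit as $m\to\infty$ proves the claim.

Take $z=0$ in \eqref{eq:compare}, use \eqref{eq:density}, and let $t$ decrease to $(b/b')^2$. This gives
\[
\alpha^+(b)\le\alpha^-(b')+\norm{\gamma_{(b/b')^2}-\gamma_1}_1\qquad\text{for all }b,b'>0 .
\]
The case $b'=b$ shows that $\alpha(b)$ exists. The inequality then shows that $\alpha$ is continuous on $(0,\infty)$.

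For continuity at $0$, apply Lemma~\ref{lem:sample} with $\sigma=t=1$, $z=0$, and $u=4k^db\sqrt m$. For large $n$ we have $\ell\ge2k^db\sqrt n$, so the image of every $d$-dimensional subspace of $[k]^m$ is $b\sqrt n$-wide. Thus $\varphi^{-1}(A_n)$ has density at most $a(m,0)$. Translating $\gamma_1$ by a vector $y$ changes it by at most $\sqrt k\abs y$ in $L^1$, and the average of $\abs{Y(v)}^2$ over $[k]^m$ is $1-1/k$. So $\norm{\rho_m-\gamma_1}_1\le ku$, and \eqref{eq:density} and \eqref{eq:sample} give
\begin{equation}\label{eq:small}
\alpha(b)\le a(m,0)+4k^{d+1}b\sqrt m\qquad\text{for all }m\ge1 .
\end{equation}
By Theorem~\ref{thm:DHJ}, it follows that $\alpha(b)\to0$ as $b\to0$.

Next we bound $\alpha(b)$ from below. Put $r:=2(k-1)b$, and let $A$ be the set of words whose two largest letter counts differ by less than $r\sqrt n$. Consider a line with at least $r\sqrt n$ wildcards. Replacing its wildcard by a most frequent fixed letter gives a word outside $A$. Every $b\sqrt n$-wide subspace contains such a line, so $A$ has no $b\sqrt n$-wide subspace. By the central limit theorem, the density of $A$ tends to a positive limit, so $\alpha(b)>0$. Also, if $x\notin A$, then some coordinate of $Y(x)$ is at least $(k-1)r/k$. Each coordinate has variance $(k-1)/k^2$ under $\gamma_1$, so
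\begin{equation}\label{eq:large}
1-\alpha(b)\le k\,e^{-(k-1)r^2/2}.
\end{equation}
In particular, $\alpha(b)\to1$ as $b\to\infty$.

It remains to prove that $\alpha$ is strictly increasing, which also gives $\alpha<1$. Suppose that $\alpha(b)=\alpha(b')$ for some $0<b<b'$. Along a subsequence, the functions $g_{A_n}$ converge in the weak-$*$ topology of $L^\infty(\Pi)$ to some $g$. Choose $t$ with $(b/b')^2<t<1$. By \eqref{eq:compare}, the continuous function $g*\gamma_t$ is at most $\alpha(b)$ everywhere. By \eqref{eq:density}, its average against the positive density $\gamma_{1-t}$ is $(g*\gamma_1)(0)=\alpha(b)$. Hence $g*\gamma_t$ is identically $\alpha(b)$, and so is $g*\gamma_T$ for every $T>t$. Now use \eqref{eq:compare} with $T$ and $2b/\sqrt T$ in place of $t$ and $b'$. We obtain
\[
\alpha(b)=(g*\gamma_T)(0)\le\alpha\bigl(2b/\sqrt T\bigr).
\]
Letting $T\to\infty$ gives $\alpha(b)=0$, a contradiction.
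\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super} (assuming Lemma~\ref{lem:sample})]
By Lemma~\ref{lem:alpha} there is $b'>b$ with $\alpha(b')<\alpha(b)+\eta/2$. Choose $u$ with $b/b'<u<1$, and set $\sigma:=1-u^2$ and $z:=0$. Fix $m$ so large that
\[
a(m,b'\sqrt m)+\norm{\rho_m-\gamma_1}_1<\alpha(b)+\eta/2,
\]
and take $\varphi$ from Lemma~\ref{lem:sample}. Let $\cW$ consist of the vectors $\ell w'$, where $w'$ runs over the wildcard sizes of the $b'\sqrt m$-wide subspaces of $[k]^m$. There are $O(1)$ of these vectors and their entries are $\Theta(\sqrt n)$. By \eqref{eq:push}, they satisfy \eqref{eq:wide} with $s=b\sqrt n$.

Suppose that $\abs A\ge(\alpha(b)+\eta)k^n$. By \eqref{eq:density} and \eqref{eq:sample} with $t=1$, the expected density of $\varphi^{-1}(A)$ is at least $a(m,b'\sqrt m)+\eta/3$ for large $n$. Therefore $\varphi^{-1}(A)$ contains a $b'\sqrt m$-wide subspace with probability at least $\eta/3$. There are at most $(k+d)^m$ templates of dimension $d$ and length $m$. So there is a template $\psi$ of a $b'\sqrt m$-wide subspace such that the composite template $\chi:=\varphi\circ\psi$ satisfies
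\[
\PP\bigl(\chi([k]^d)\subseteq A\bigr)\ge\beta:=\frac{\eta}{3(k+d)^m}.
\]
The wildcard sizes of $\chi$ form a fixed vector $w\in\cW$.

The letter counts of $\chi$ differ from those of $\varphi(1,\dots,1)$ by at most $m\ell=O(\sqrt n)$. By (c), there is a constant $L$, independent of $A$ and $n$, such that with probability at least $1-\beta/2$ all letter counts of $\chi$ are within $L\sqrt n$ of $n/k$. Hence there is a vector of letter counts in this range such that, conditionally on $\chi$ having these counts, $\chi([k]^d)\subseteq A$ with probability at least $\beta/2$. By (b), the conditional law of $\chi$ is uniform on the templates with these letter counts and wildcard sizes $w$. By the local limit theorem for words of length $n-\abs w$, these make up an $\Omega(n^{-(k-1)/2})$ fraction of all templates with wildcard sizes $w$. So $A$ contains an $\Omega(n^{-(k-1)/2})$ fraction of the edges of $H_w$, which exceeds $n^{-k}$ for large $n$.
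\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Put $n':=n-m\ell$. For a vector $M$ of $k$ nonnegative integers with sum $n'$, write $y_M:=(M-(n'/k)\one)/\sqrt n$. Choose such an $M$ at random, with probability $\gamma_\sigma(y_M-z)/Z_n$, where $Z_n$ is the normalizing sum. Let $\varphi$ be a uniformly random arrangement of $M_i$ copies of each letter $i$ and $\ell$ copies of each wildcard. Then (a) and (b) hold.

Let $\lambda_n$ be the volume of a cell. The points $y_M$ lie in a translate of $n^{-1/2}(\ZZ^k\cap\Pi)$. For any fixed bounded region and all large $n$, they include all points of that translate in the region. So $\lambda_nZ_n$ is a Riemann sum converging to $\int_\Pi\gamma_\sigma=1$. For $v\in[k]^m$ we have $N(\varphi(v))=M+\ell N(v)$, and hence
\[
Y(\varphi(v))=y_M+\ell\sqrt{m/n}\;Y(v).
\]
On the cell of this point, $f_{\varphi(v)}$ equals $\gamma_\sigma(y_M-z)/(\lambda_nZ_n)$. Since $\ell\sqrt{m/n}\to u$, we see that $f_{\varphi(v)}(y)\to\gamma_\sigma(y-z-uY(v))$ for every $y\in\Pi$. Scheff\'e's lemma gives (c).

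By (b), (c), and \eqref{eq:profile}, uniformly in $A$,
\[
\frac{\EE\abs{\varphi^{-1}(A)}}{k^m}=k^{-m}\sum_{v\in[k]^m}\int_\Pi g_Af_{\varphi(v)}=\int_\Pi g_A(y)\rho_m(y-z)\,dy+o(1).
\]
This implies \eqref{eq:sample}, as $0\le g_A\le1$ and $\gamma_t$ is even. Finally, for uniform $v\in[k]^m$, the law of $Y(v)$ converges weakly to $\gamma_1$ as $m\to\infty$. Since $\gamma_\sigma$ is bounded and continuous, $\rho_m$ converges pointwise to $\gamma_\sigma*\gamma_{u^2}=\gamma_{\sigma+u^2}$. By Scheff\'e's lemma once more, it converges in $L^1$.
\end{proof}

We finish by estimating the constant for lines. When $k=2$ it has order $\delta$ as $\delta\to0$. Part (b) shows that it is far smaller for every larger alphabet.

\begin{proposition}\label{prop:lines}
Let $d=1$ and $c=c(k,1,\delta)$.
\begin{enumerate}
\item[(a)] As $\delta\to1$,
\[
c=(1+o(1))\sqrt{\frac{\log(1/(1-\delta))}{2(k-1)^3}} .
\]
\item[(b)] If $a(m,0)\le\delta/2$, then $c\ge\delta/(8k^2\sqrt m)$. If $k\ge3$, then $c\le e^{-\Omega(\log^2(1/\delta))}$ as $\delta\to0$.
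\end{enumerate}
\end{proposition}

\begin{proof}
Put $r:=2(k-1)b$, so that a line is $b\sqrt n$-wide exactly when it has at least $r\sqrt n$ wildcards.

For (a), let $b>1$ and apply Lemma~\ref{lem:sample} with $m=1$, $u=r+1$, $\sigma=1/b$, and $z=0$. For large $n$ the line $\varphi([k])$ is $b\sqrt n$-wide. So if $A$ has no such line, then $\sum_{i\in[k]}\PP(\varphi(i)\notin A)\ge1$. We have $\abs{Y(i)}^2=1-1/k$, and completing the square gives
\[
\gamma_\sigma(y-uY(i))\le\sigma^{-(k-1)/2}\exp\left(\frac{(k-1)u^2}{2(1-\sigma)}\right)\gamma_1(y)\qquad\text{for all }y\in\Pi.
\]
Integrate this against $1-g_A$ for an extremal $A$. By \eqref{eq:profile}, \eqref{eq:density}, and Lemma~\ref{lem:sample}(c),
\[
1-\alpha(b)\ge k^{-1}\sigma^{(k-1)/2}\exp\left(-\frac{(k-1)u^2}{2(1-\sigma)}\right).
\]
Together with \eqref{eq:large}, this shows that $-\log(1-\alpha(b))\sim(k-1)r^2/2=2(k-1)^3b^2$ as $b\to\infty$, which is (a).

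The first bound in (b) is \eqref{eq:small} with $b=c$. For the second, suppose that $r\le1$, and let $B\subseteq\{1,\dots,\floor{1/r}\}$ contain no three-term arithmetic progression. Put
\[
E:=\bigcup_{j\in B}\bigl[jr,(j+\tfrac13)r\bigr]\subseteq[0,2].
\]
If three points of $E$ form a progression, then the indices of their intervals satisfy $\abs{j_1-2j_2+j_3}\le2/3$. The indices therefore form a progression in $B$, so they coincide, and the common difference of the three points is less than $r$.

Let $A$ be the set of words $x$ with $Y(x)_1-Y(x)_3\in E$. On a line with $w$ wildcards, the values of $Y_1-Y_3$ at the letters $3,2,1$ form a progression with difference $w/\sqrt n$. Hence $A$ has no $b\sqrt n$-wide line. By the central limit theorem, its density tends to the measure of $E$ under a centered Gaussian of variance $2/k$. Thus $\alpha(b)\ge\kappa r\abs B$ for some $\kappa>0$ depending only on $k$. Behrend's construction \cite{Beh} now gives $\alpha(b)\ge e^{-O(\sqrt{\log(1/b)})}$ as $b\to0$. Taking $b=c$ completes the proof.
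\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS}
J.~Balogh, R.~Morris, and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BMT}
J.~Balogh, R.~Mycroft, and A.~Treglown, \emph{A random version of Sperner's theorem}, J. Combin. Theory Ser. A \textbf{128} (2014), 104--110.

\bibitem{Beh}
F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{CM}
M.~Collares and R.~Morris, \emph{Maximum-size antichains in random set-systems}, Random Structures Algorithms \textbf{49} (2016), 308--321.

\bibitem{Con}
D.~Conlon, \emph{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem{CG}
D.~Conlon and W.~T.~Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. \textbf{184} (2016), 367--454.

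\bibitem{FZ}
J.~Fox and Y.~Zhao, \emph{A short proof of the multidimensional Szemer\'edi theorem in the primes}, Amer. J. Math. \textbf{137} (2015), 1139--1145.

\bibitem{FK91}
H.~Furstenberg and Y.~Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. \textbf{57} (1991), 64--119.

\bibitem{KK}
Y.~Kohayakawa and B.~Kreuter, \emph{The width of random subsets of Boolean lattices}, J. Combin. Theory Ser. A \textbf{100} (2002), 376--386.

\bibitem{KLR}
Y.~Kohayakawa, T.~\L uczak, and V.~R\"odl, \emph{Arithmetic progressions of length three in subsets of a random set}, Acta Arith. \textbf{75} (1996), 133--163.

\bibitem{Ost}
D.~Osthus, \emph{Maximum antichains in random subsets of a finite set}, J. Combin. Theory Ser. A \textbf{90} (2000), 336--346.

\bibitem{Pol}
D.~H.~J.~Polymath, \emph{A new proof of the density Hales--Jewett theorem}, Ann. of Math. \textbf{175} (2012), 1283--1327.

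\bibitem{ST}
D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{Sch}
M.~Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. \textbf{184} (2016), 333--365.

\bibitem{Va}
P.~Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

\end{thebibliography}

\end{document}
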